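\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb}

\def\tr{{\rm tr}\,}

\begin{document}

\begin{frontmatter}

\title{Optimal teleportation of coherent states with finite squeezing and arbitrary local operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best average fidelity with which Alice can teleport coherent states to Bob through a given two-mode squeezed state, when any local operations and classical communication are allowed, Gaussian or not. For a Gaussian pool of inputs we prove a closed-form upper bound, which shows that the Braunstein--Kimble protocol is optimal among all protocols in the limit of a flat pool. For every Gaussian pool of finite width and any nonzero squeezing, however, a deterministic protocol with one auxiliary qubit beats the best tuning of the beam splitter and gains. It meets our bound to first order in the inverse variance of the pool, also when both arms of the channel suffer equal loss and thermal noise. We further obtain the exact leading error for narrow Gaussian pools, and the optimal decay rate of the error at strong squeezing for segments, circumferences, disks and Gaussians. This decay is at least exponential in the mean photon number of the channel.
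\end{abstract}

\end{frontmatter}

\section{Introduction}

Quantum teleportation \cite{Ben93} transfers an unknown state from Alice to Bob by means of shared entanglement and local operations and classical communication (LOCC). Its continuous variable version \cite{Vai94,Bra98} acts on modes of light and is usually tested with coherent states $|\alpha\rangle$ \cite{Fur98,Bra00}. Two limitations enter every such test. The channel, by which we mean the shared entangled state, has finite squeezing $r$. And the pool from which the input is drawn has finite energy, the standard example being
\begin{equation}
P_g(\alpha)=(\lambda/\pi)e^{-\lambda|\alpha|^2}.
\label{pg}
\end{equation}
We write $t=\tanh r$ throughout.

The protocol of Braunstein and Kimble (BK) has fidelity $(1+t)/2=1/(1+e^{-2r})$ for every coherent state. If the pool is known, Bob can do better by tuning his gain \cite{Bra01,Ide02}. Luiz and Rigolin \cite{Lui15} tuned three parameters, namely Alice's beam splitter and Bob's two gains, for pools given by segments, circumferences, disks and Gaussians. For the pool (\ref{pg}) their optimum reduces to that of gain tuning,
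\begin{equation}
F_G=\frac{1+\lambda-t^2}{2+\lambda-2t}=1-\frac{(1-t)^2}{2+\lambda-2t}.
\label{FG}
\end{equation}

The three-parameter strategy was later extended to lossy channels \cite{Hu16}. Optimal local Gaussian operations have been studied for a flat pool \cite{Ade05,Mar08}. For a Gaussian pool, Liuzzo-Scorpo \textit{et al.} \cite{Liu17} found the best phase-insensitive Gaussian scheme among all Gaussian channels with a given logarithmic negativity. Other proposals change the channel, by postselection \cite{Opa00}, by optimizing it at fixed energy \cite{Lee17}, or by using qubit pairs \cite{And13,Kog14}. Limits valid for non-Gaussian operations are known when there is no entanglement \cite{Ham05} and when the Schmidt number is finite \cite{Nam16}, but a squeezed state has infinite Schmidt rank. Reference \cite{Hol22} gives numerical bounds for teleporting qudits through a truncated squeezed state. Very recently, Gao and Adesso \cite{Gao26} solved a related problem, the worst-case simulation of quantum-limited attenuators and amplifiers with maximally entangled states of finite rank.

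As far as we know, two basic questions remain open. Given the squeezed state that Alice and Bob actually hold, is there a better way to use it than the tuned BK protocol? If so, how much better can they do?

Let $F_{opt}$ be the best average fidelity over all deterministic LOCC protocols. In what follows we show that, for the pool (\ref{pg}),
\begin{equation}
F_{opt}\leq\frac{(1+\lambda)(1-t^2)}{2+\lambda-2t\sqrt{1+\lambda}}
\qquad\mbox{whenever}\quad \lambda\sinh^2r\leq 1.
\label{main}
\end{equation}
Thus no protocol beats BK when $\lambda\to0$. On the other hand, we build a protocol showing that $F_{opt}>F_G$ for \textit{all} $\lambda>0$ and $r>0$. It also matches (\ref{main}) for wide pools, so that
\begin{equation}
F_{opt}=\frac{1+t}{2}+\frac{1+t}{4}\,\lambda+O(\lambda^2),
\qquad\mbox{whereas}\qquad
F_G=\frac{1+t}{2}+\frac{\lambda}{4}+O(\lambda^2).
\label{wide}
\end{equation}
The bound and the expansion of $F_{opt}$ extend to symmetric mixed channels. We also solve the opposite limit $\lambda\to\infty$. Finally, for each type of pool considered in \cite{Lui15} we find how fast $1-F_{opt}$ vanishes with increasing squeezing. For the Gaussian pool it is $(1+\lambda)^{-\cosh^2r}$ up to powers of $\cosh r$, while $1-F_G\sim1/(4\lambda\cosh^4r)$.

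\section{Formalism}

\subsection{Qualitative analysis}

Our upper bounds come from one observation. If Alice teleports half of an entangled state, Bob ends up entangled with the other half, and this entanglement cannot exceed that of the channel. This restricts the singular values of the Kraus operators of any protocol. What remains is to convert a restriction on singular values into one on the fidelity of coherent states. We do so in two ways, one suited to wide pools and the other to narrow pools and strong squeezing.

Our protocols rest on two different ideas. When the channel holds many more photons than the input, Alice and Bob should convert it into a maximally entangled pair of qudits and teleport only the lowest Fock states. When the pool is wide, they should keep the BK protocol and precede it with a weak joint measurement of Alice's two modes. One outcome of this measurement improves the fidelity. The other is turned into the first by a symmetry of the channel, so no run is discarded.

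\subsection{Quantitative analysis}

\subsubsection{The protocols.}

Mode $1$ carries the input. Modes $2$ (Alice) and $3$ (Bob) are in the state
\begin{equation}
|\psi_r\rangle=\sqrt{1-t^2}\sum_{n=0}^\infty t^n|n,n\rangle .
\label{tmsv}
\end{equation}
Let $j$ be the classical record of an LOCC protocol, refined to include a basis label for every discarded system. Given $j$, Alice's actions amount to a linear functional $A_j$ on modes $1$ and $2$, and Bob's to an operator $B_j$ on mode $3$. The input $\rho$ is therefore mapped to $\sum_jK_j\rho K_j^\dagger$, where
\begin{equation}
K_j|\varphi\rangle=(A_j\otimes B_j)|\varphi\rangle|\psi_r\rangle,
\qquad \sum_jA_j^\dagger A_j\otimes B_j^\dagger B_j=1 .
\label{kraus}
\end{equation}
We allow every map of this form, i.e., every separable operation. We also allow limits of such maps, taken in trace norm on each input, which covers homodyne detection and infinitely many rounds of communication. It suffices to prove upper bounds for (\ref{kraus}), since they pass to limits by dominated convergence. The protocols we construct need only communication from Alice to Bob, so our results hold for one-way LOCC, two-way LOCC and separable operations alike.

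\subsubsection{Fidelity.}

For a pool $P(\alpha)$ we define
\begin{equation}
F(\alpha)=\sum_j|\langle\alpha|K_j|\alpha\rangle|^2,\qquad
F_{av}=\int d^2\alpha\,P(\alpha)F(\alpha),
\end{equation}
and $F_{opt}$ is the supremum of $F_{av}$ over all protocols. Alice can displace or rotate the input and Bob can undo this at the end. Hence $F_{opt}$ does not depend on the center or orientation of the pool, and we always center it at the vacuum.

\subsubsection{The restriction set by the channel.}

Let $\sigma$ be any density operator and let $s_{j,0}\geq s_{j,1}\geq\dots$ be the singular values of $K_j\sqrt\sigma$. Their squares, summed over $j$ and $n$, give one. Replacing $|\psi_r\rangle$ in (\ref{kraus}) by its first $k$ terms gives an operator $K_j'$ of rank at most $k$. By the Eckart--Young theorem, $\sum_{n\geq k}s_{j,n}^2\leq\|(K_j-K_j')\sqrt\sigma\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The omitted part of $|\psi_r\rangle$ has squared norm $t^{2k}$, so the completeness relation in (\ref{kraus}) yields
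\begin{equation}
\sum_j\sum_{n\geq k}s_{j,n}^2\leq t^{2k},\qquad k=0,1,2,\dots
\label{tail}
\end{equation}
This is the known monotonicity of the tails of the Schmidt spectrum \cite{Vid99,Jon99,Ghe08}.

\subsubsection{Errors in the Fock basis.}

We now relate the error on coherent states to the action of the protocol on Fock states. Consider the isometry $V=\sum_jK_j\otimes|j\rangle$ and write $V|n\rangle=\sum_m|m\rangle\otimes v_{mn}$. On the output mode, with annihilation operator $a$ and number operator $\hat n$, define $W=(\hat n+1)^{-1/2}$ and $S=Wa$, both of norm one. The operator $S-\alpha W$ annihilates $|\alpha\rangle$. Since $1-F(\alpha)=\|(1-|\alpha\rangle\langle\alpha|)V|\alpha\rangle\|^2$, the vector $y(\alpha)=(S-\alpha W)V|\alpha\rangle$ obeys
\begin{equation}
\|y(\alpha)\|^2\leq(1+|\alpha|)^2\,[1-F(\alpha)].
\label{yerr}
\end{equation}
Expanding the coherent state we get
\begin{equation}
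y(\alpha)=e^{-|\alpha|^2/2}\sum_{n=0}^\infty\frac{\alpha^n}{\sqrt{n!}}\,y_n,
\qquad y_n=SV|n\rangle-\sqrt n\,WV|n-1\rangle ,
\label{yn}
\end{equation}
with $\|y_n\|\leq1+\sqrt n$. For $n\geq1$ the component of $y_n$ along $|n-1\rangle$ is $v_{nn}-v_{n-1,n-1}$. Therefore
\begin{equation}
\|y_0\|^2=1-\|v_{00}\|^2,\qquad \|y_n\|\geq\|v_{nn}-v_{n-1,n-1}\|.
\label{ycomp}
\end{equation}
If the pool is phase invariant, averaging (\ref{yerr}) over the phase of $\alpha$ removes the cross terms and gives
\begin{equation}
1-F_{av}\geq\sum_n q_n\|y_n\|^2,\qquad
q_n=\int d^2\alpha\,P(\alpha)\frac{|\langle n|\alpha\rangle|^2}{(1+|\alpha|)^2}.
\label{qn}
\end{equation}

The first few $y_n$ cannot all be small. To see this, set
$$
d=\lfloor\cosh^2r\rfloor,\qquad \ell=d+2,\qquad \delta=\max_{n<\ell}\|y_n\|,
$$
and let $\bar v=\ell^{-1}\sum_{n<\ell}v_{nn}$. Equation (\ref{ycomp}) gives $\|v_{00}\|\geq1-\delta$ and $\|v_{nn}-v_{00}\|\leq(\ell-1)\delta$, so $\|\bar v\|\geq1-\ell\delta$.

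Now take $\sigma=\Pi_\ell/\ell$, where $\Pi_\ell$ projects onto the first $\ell$ Fock states, and put $p=\sum_js_{j,0}^2$. The $j$th component of $\bar v$ is $\tr(\sqrt\sigma K_j\sqrt\sigma)$. Its modulus is at most
$$
\frac{1}{\sqrt\ell}\sum_{n<\ell}s_{j,n}\leq\frac{s_{j,0}}{\sqrt\ell}+\sqrt{1-1/\ell}\,\Big(\sum_{n\geq1}s_{j,n}^2\Big)^{1/2}.
$$
By the triangle inequality,
$$
\|\bar v\|\leq\sqrt{p/\ell}+\sqrt{(1-p)(1-1/\ell)}\leq1-\tfrac12\big(\sqrt p-1/\sqrt\ell\big)^2 .
$$
Equation (\ref{tail}) with $k=1$ gives $p\geq1/\cosh^2r>1/(\ell-1)$, and so $\sqrt p-1/\sqrt\ell\geq1/(2\ell^{3/2})$. Comparing the two bounds on $\|\bar v\|$, we conclude that every protocol has
\begin{equation}
\|y_n\|\geq\frac{1}{8\ell^4}\qquad\mbox{for some } n\leq d+1.
\label{ybig}
\end{equation}

\subsubsection{A protocol with qudits.}

Nielsen's theorem \cite{Nie99}, in its infinite-dimensional form \cite{Owa08}, states that one-way LOCC can convert a pure state, with arbitrarily small error, into any pure state whose Schmidt probabilities majorize its own. The Schmidt probabilities of $|\psi_r\rangle$ are at most $1/\cosh^2r\leq1/d$. Alice and Bob can thus obtain a maximally entangled state of rank $d$.

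Alice then measures $\{\Pi_d,1-\Pi_d\}$ on the input. For the first outcome she teleports the resulting qudit \cite{Ben93}, and for the second Bob prepares the vacuum. This is in the spirit of the hybrid scheme of \cite{And13}. It gives $F(\alpha)\geq\langle\alpha|\Pi_d|\alpha\rangle^2$, whence
\begin{equation}
1-F_{opt}\leq2\int d^2\alpha\,P(\alpha)\sum_{n\geq d}|\langle n|\alpha\rangle|^2 .
\label{qudit}
\end{equation}

\subsubsection{A protocol with an auxiliary qubit.}
\label{secqubit}

Let $G=a_1a_2+a_1^\dagger a_2^\dagger$ and $U=e^{i\epsilon G}$, a two-mode squeezer acting on Alice's modes. She prepares a qubit in an eigenstate of $\sigma_x$, applies $e^{i\epsilon G\sigma_z}$, and measures $\sigma_y$. Up to phases, this is the measurement with operators
$$
E_\pm=(\cos\epsilon G\pm\sin\epsilon G)/\sqrt2 .
$$
If the outcome is $E_-$, Alice and Bob shift the phases of modes $2$ and $3$ by $\pi$. These shifts leave $|\psi_r\rangle$ unchanged and reverse the sign of $G$, turning $E_-$ into $E_+$. Hence, with certainty, the three modes end up in the state
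\begin{equation}
\frac{1}{\sqrt2}\left(e^{-i\pi/4}U+e^{i\pi/4}U^\dagger\right)|\alpha\rangle|\psi_r\rangle .
\label{filter}
\end{equation}

Alice now performs the usual BK measurement of $a_1-a_2^\dagger$. On the unnormalized states $|\alpha,z)=e^{\alpha a_1^\dagger+za_2^\dagger}|0,0\rangle$, the bra for outcome $\beta$ acts as
$$
\langle \mathcal{B}_\beta|\alpha,z)=\pi^{-1/2}\exp\left(-|\beta|^2/2+\beta^*\alpha-\beta z+\alpha z\right).
$$
To include $U$ we put $\zeta=i\tanh\epsilon$ and use the two standard identities
\begin{eqnarray*}
U&=&e^{\zeta a_1^\dagger a_2^\dagger}(\cosh\epsilon)^{-(\hat n_1+\hat n_2+1)}e^{\zeta a_1a_2},\\
e^{\zeta\partial_\alpha\partial_z}e^{\alpha z+u\alpha+vz}&=&\frac{1}{1-\zeta}\exp\left[\frac{\alpha z+u\alpha+vz+\zeta uv}{1-\zeta}\right].
\end{eqnarray*}
Define $\phi\in(-\pi/4,\pi/4)$ by $\tan\phi=\tanh\epsilon$, and let $\omega=e^{i\phi}$ and $\mu=(\cos2\phi)^{-1/2}$. Then $(1-\zeta)\cosh\epsilon=\mu/\omega$ and
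$$
\frac{1+\zeta}{1-\zeta}=\zeta+\frac{1}{(1-\zeta)\cosh^2\epsilon}=\omega^2 .
$$
The two identities now give
\begin{equation}
\mu\,\langle\mathcal{B}_{\mu\beta}|U=\omega\,e^{-\frac i2|\beta|^2\tan2\phi}\,\langle\mathcal{B}_\beta|\,\omega^{\hat n_1+\hat n_2}.
\label{bell}
\end{equation}
The same holds for $U^\dagger$ with $\phi\to-\phi$. The factor $\mu$ on the left accounts for the Jacobian of the rescaled outcome.

When Alice finds $\mu\beta$, Bob applies the displacement $D(g\beta)$, where $g$ is a real gain. By (\ref{bell}), the overlap of his state with $|\alpha\rangle$ coming from $U$ is
\begin{eqnarray}
\mathcal{A}_\phi&=&\sqrt{\frac{1-t^2}{\pi}}\;\omega\,e^{-\frac i2|\beta|^2\tan2\phi}\,
\langle\alpha|D(g\beta)(t\omega)^{\hat n}D(-\beta)|\omega\alpha\rangle\nonumber\\
&=&\sqrt{\frac{1-t^2}{\pi}}\;\omega\exp\Big[-(1-t\omega^2)|\alpha|^2-\tfrac12(1+g^2+i\tan2\phi-2gt\omega)|\beta|^2\nonumber\\
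&&\hspace{2.6cm}+(\omega-gt\omega^2)\alpha\beta^*+(g-t\omega)\alpha^*\beta\Big].
\label{amp}
\end{eqnarray}
Using (\ref{filter}) we arrive at
\begin{equation}
F(\alpha)=\int d^2\beta\left[\tfrac12|\mathcal{A}_\phi|^2+\tfrac12|\mathcal{A}_{-\phi}|^2+{\rm Im}\,(\mathcal{A}_\phi\mathcal{A}_{-\phi}^*)\right].
\label{Fqubit}
\end{equation}
For $\phi=0$ this is the BK protocol with gain $g$.

\section{Results}

We go through the pools in the same order as \cite{Lui15}. In statements about strong squeezing the pool is fixed and $d=\lfloor\cosh^2r\rfloor\to\infty$, and the implied constants may depend on the pool. Note that $d-1$ is the integer part of the mean photon number in each arm of the channel.

\subsection{Real or imaginary amplitudes}

For any pool with $|\alpha|\leq R$, the Poisson tail in (\ref{qudit}) is at most $R^{2d}/d!$, so that
\begin{equation}
1-F_{opt}\leq2R^{2d}/d!\,.
\label{bounded}
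\end{equation}

Let the pool be uniform on the real segment $[-R,R]$. The imaginary segment is equivalent to it by a rotation. We denote by $\|\cdot\|_P$ the root mean square of the norm over the segment. By (\ref{yerr}) and (\ref{yn}), the series $Y(\alpha)=\sum_n\alpha^ny_n/\sqrt{n!}$ satisfies
$$
\|Y\|_P\leq(1+R)e^{R^2/2}\sqrt{1-F_{av}} .
$$
Let $Y_0$ be its truncation at degree $2\ell$, and expand it in Legendre polynomials,
$$
Y_0(\alpha)=\sum_{k\leq2\ell}c_k\sqrt{2k+1}\,\mathcal{L}_k(\alpha/R),\qquad \sum_k\|c_k\|^2=\|Y_0\|_P^2 .
$$
The three-term recurrence shows that the coefficients of $\mathcal{L}_k$ are at most $3^k$ in modulus. Reading off the coefficient of $\alpha^n$ and using the Cauchy--Schwarz inequality we get
$$
R^n\|y_n\|/\sqrt{n!}\leq(2\ell+1)\,3^{2\ell}\,\|Y_0\|_P .
$$
With the $n$ provided by (\ref{ybig}), this gives $\|Y_0\|_P\geq\exp[-\frac12\ell\ln\ell-O(\ell)]$. The remainder is much smaller,
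$$
\|Y-Y_0\|_P\leq\sum_{n>2\ell}\frac{(1+\sqrt n)R^n}{\sqrt{n!}}\leq\exp[-\ell\ln\ell+O(\ell)].
$$
Hence every protocol has $1-F_{av}\geq\exp[-\ell\ln\ell-O(\ell)]$. Together with (\ref{bounded}), this proves that for a segment
\begin{equation}
-\ln(1-F_{opt})=d\ln d+O(d).
\label{segment}
\end{equation}

\subsection{Circumferences and disks}

These pools are phase invariant, so (\ref{qn}) and (\ref{ybig}) give
\begin{equation}
1-F_{opt}\geq\frac{1}{64\,\ell^8}\min_{n\leq d+1}q_n .
\label{lowerq}
\end{equation}
For the uniform distribution on either the circumference or the disk of radius $R$ we have
$$
q_n\geq\frac{e^{-R^2}}{(1+R)^2}\frac{R^{2n}}{(n+1)!}.
$$
For large $d$, the minimum of the right-hand side over $n\leq d+1$ occurs at $n=d+1$. The bounds (\ref{bounded}) and (\ref{lowerq}) then differ only by a power of $d$, and Stirling's formula yields
\begin{equation}
-\ln(1-F_{opt})=d\ln\frac{d}{eR^2}+O(\ln d).
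\label{disk}
\end{equation}

\subsection{Gaussian pools}

\subsubsection{A bound for all protocols.}

Let $\gamma=(1+\lambda)^{-1/2}$. The average input state is $\sigma=(1-\gamma^2)\gamma^{2\hat n}$, and
$$
\sqrt\sigma\,|\beta\rangle=\sqrt{1-\gamma^2}\,e^{-(1-\gamma^2)|\beta|^2/2}|\gamma\beta\rangle .
$$
As in derivations of the classical benchmark \cite{Ham05,Chi13}, we absorb the pool into the Kraus operators. The substitution $\alpha=\gamma\beta$ gives
\begin{equation}
F_{av}=\sum_jQ(K_j\sqrt\sigma),\qquad Q(L)=\int\frac{d^2\beta}{\pi}\,|\langle\gamma\beta|L|\beta\rangle|^2 .
\label{Q}
\end{equation}
We need a bound on $Q(L)$ that is linear in the squared singular values of $L$. Inequalities of a similar kind for the Einstein--Podolsky--Rosen (EPR) variance underlie the computation of the entanglement of formation of Gaussian states \cite{Gie03,Ade26}.

We use the following theorem of De Palma, Trevisan and Giovannetti \cite{DeP16}. If $\Phi$ is a one-mode gauge-covariant Gaussian map (completely positive and trace preserving) and $X,X'$ are projectors of finite rank, then
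\begin{equation}
\tr[X\,\Phi(X')]\leq\tr[X^\downarrow\,\Phi(X'^\downarrow)].
\label{dtg}
\end{equation}
Here $X^\downarrow$ has the eigenvalues of $X$ placed in decreasing order on the Fock states. A positive operator of finite rank is a positive combination of nested projectors, so (\ref{dtg}) holds for such operators too. We apply it to heterodyne detection followed by preparation,
$$
\Phi(X)=\int\frac{d^2\beta}{\pi}\langle\beta|X|\beta\rangle\,|\gamma\beta\rangle\langle\gamma\beta|,
$$
for which
$$
T_{mn}=\langle m|\Phi(|n\rangle\langle n|)|m\rangle=\binom{m+n}{m}\frac{\gamma^{2m}}{(1+\gamma^2)^{m+n+1}} .
$$

Assume $0<t\leq\gamma$. The second inequality is the condition $\lambda\sinh^2r\leq1$. There is then a $\kappa\in[0,1)$ such that
$$
t^\kappa=t/\gamma,\qquad t^{2-\kappa}=t\gamma .
$$
Let $L=\sum_ns_n|e_n\rangle\langle f_n|$ be a singular value decomposition with finitely many terms and $s_0\geq s_1\geq\dots>0$. By the Cauchy--Schwarz inequality,
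$$
|\langle\gamma\beta|L|\beta\rangle|^2\leq\Big(\sum_ms_m^\kappa|\langle\gamma\beta|e_m\rangle|^2\Big)\Big(\sum_ns_n^{2-\kappa}|\langle f_n|\beta\rangle|^2\Big).
$$
Both $s_n^\kappa$ and $s_n^{2-\kappa}$ are nonincreasing in $n$. Integrating over $\beta$, using (\ref{dtg}), and writing $s_n=t^nb_n$, we find
$$
Q(L)\leq\sum_{m,n}T_{mn}s_m^\kappa s_n^{2-\kappa}=\sum_{m,n}\tilde T_{mn}\,b_m^\kappa b_n^{2-\kappa},
\qquad
\tilde T_{mn}=\binom{m+n}{m}\frac{(\gamma t)^{m+n}}{(1+\gamma^2)^{m+n+1}} .
$$
Our choice of $\kappa$ has made $\tilde T$ symmetric. The weighted inequality of arithmetic and geometric means, $b_m^\kappa b_n^{2-\kappa}\leq\frac\kappa2b_m^2+(1-\frac\kappa2)b_n^2$, therefore gives $Q(L)\leq\sum_nb_n^2\sum_{m=0}^\infty\tilde T_{mn}$. Summing the negative binomial series,
\begin{equation}
Q(L)\leq\sum_nw_ns_n^2,\qquad w_n=\frac{(\gamma/t)^n}{(1+\gamma^2-\gamma t)^{n+1}} .
\label{key}
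\end{equation}
By truncation and Fatou's lemma, (\ref{key}) holds for every Hilbert--Schmidt operator $L$.

The weights $w_n$ are nondecreasing, because
$$
\gamma-t(1+\gamma^2-\gamma t)=(\gamma-t)(1-\gamma t)\geq0 .
$$
Setting $w_{-1}=0$, we can thus combine (\ref{Q}) and (\ref{key}) with (\ref{tail}):
\begin{eqnarray*}
F_{av}&\leq&\sum_k(w_k-w_{k-1})\sum_j\sum_{n\geq k}s_{j,n}^2\;\leq\;\sum_k(w_k-w_{k-1})\,t^{2k}\\
&=&(1-t^2)\sum_nw_nt^{2n}\;=\;\frac{1-t^2}{1+\gamma^2-2\gamma t}.
\end{eqnarray*}
This is (\ref{main}). The case $r=0$ follows on letting $t\to0$, since Alice and Bob may always discard their channel. It reproduces the classical benchmark $(1+\lambda)/(2+\lambda)$ of \cite{Ham05}.

As $\lambda\to0$ the bound tends to the BK fidelity, so
\begin{equation}
\lim_{\lambda\to0}F_{opt}=\frac{1}{1+e^{-2r}} .
\label{flat}
\end{equation}
The worst-case fidelity is no larger than any average. Consequently, no deterministic protocol can guarantee a higher fidelity than BK for all coherent states.

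\subsubsection{Beating the three-parameter protocol.}

We now average (\ref{Fqubit}) over the pool (\ref{pg}). Each term is an absolutely convergent Gaussian integral,
$$
\int\frac{d^2\alpha\,d^2\beta}{\pi^2}\exp\left[-(\alpha^*,\beta^*)M(\alpha,\beta)^T\right]=\frac{1}{\det M}.
$$
For $|\mathcal{A}_{\pm\phi}|^2$, equation (\ref{amp}) gives the determinant
\begin{eqnarray}
\Delta&=&(\lambda+2-2t\cos2\phi)(1+g^2-2gt\cos\phi)-|g+\omega-t\omega^*-gt\omega^2|^2\nonumber\\
&=&\lambda(1+g^2-2gt\cos\phi)+(1-t^2)|1-g\omega|^2 .
\label{Delta}
\end{eqnarray}
The cross term $\mathcal{A}_\phi\mathcal{A}_{-\phi}^*$ has a prefactor $\omega^2$ and the matrix
\begin{equation}
M=\begin{pmatrix}\lambda+2-2t\omega^2&-g(1-t\omega^2)-(1-t)\omega\\
-g(1-t\omega^2)-(1-t)\omega&1+g^2+i\tan2\phi-2gt\omega\end{pmatrix}.
\label{M}
\end{equation}
Using $1+i\tan2\phi=\omega^2\sec2\phi$ we find $\omega^{-2}\det M=H-iJ$, where
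\begin{eqnarray*}
H&=&\lambda(\sec2\phi+g^2\cos2\phi-2gt\cos\phi)+2\sec2\phi-1-t^2\\
&&+(1-t^2)(g^2\cos2\phi-2g\cos\phi),\\
J&=&2\lambda g(g\cos\phi-t)\sin\phi+2t\tan2\phi+(1+t^2)g^2\sin2\phi-2(1+t)^2g\sin\phi .
\end{eqnarray*}
The protocol of Sec.~\ref{secqubit} therefore has the exact average fidelity
\begin{equation}
F_{av}(g,\phi)=\lambda(1-t^2)\left[\frac1\Delta+\frac{J}{H^2+J^2}\right].
\label{Fnew}
\end{equation}

The functions $\Delta$ and $H$ are even in $\phi$ and coincide at $\phi=0$. The function $J$ is odd, with
\begin{equation}
J=2\phi\left\{\lambda g(g-t)-(1-g)\left[(1+t^2)g-2t\right]\right\}+O(\phi^3).
\label{Jlin}
\end{equation}
At $\phi=0$ the best gain $g_0$ solves $\lambda(g_0-t)=(1-t^2)(1-g_0)$. It lies in $(t,1)$ and gives $F_{av}(g_0,0)=F_G$. For this gain the braces in (\ref{Jlin}) equal $2t(1-g_0)(1-g_0t)$, so that
\begin{equation}
\left.\frac{\partial F_{av}(g_0,\phi)}{\partial\phi}\right|_{\phi=0}=\frac{4t(1-g_0)(1-g_0t)}{\lambda(1-t^2)}\,F_G^2>0 .
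\label{strict}
\end{equation}
A small positive $\phi$ thus beats the optimal three-parameter protocol, for every $r>0$ and every $\lambda>0$.

\subsubsection{Wide pools.}

Fix $r$ and choose $g=1-\lambda/2$ and $\phi=\lambda/2$. As $\lambda\to0$, equations (\ref{Delta}) and (\ref{Jlin}) give
\begin{eqnarray}
\Delta&=&2\lambda(1-t)\left[1-(1-t)\lambda/4\right]+O(\lambda^3),\nonumber\\
H&=&2\lambda(1-t)+O(\lambda^2),\label{expand}\\
J&=&(1-t^2)\lambda^2/2+O(\lambda^3).\nonumber
\end{eqnarray}
Inserting these into (\ref{Fnew}),
$$
F_{av}=\frac{1+t}{2}\left[1+\frac{(1-t)\lambda}{4}+\frac{(1+t)\lambda}{4}\right]+O(\lambda^2)
=\frac{1+t}{2}\left(1+\frac\lambda2\right)+O(\lambda^2).
$$
Since $1+\gamma^2-2\gamma t=2(1-t)(1-\lambda/2)+O(\lambda^2)$, the upper bound (\ref{main}) has the same expansion. This proves (\ref{wide}). To first order, the benefit of knowing the pool is $1+t$ times larger than gain tuning achieves, and it cannot be made larger.

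It is worth comparing with \cite{Liu17}, where the channel itself is optimized at logarithmic negativity $2r$. For small $\lambda$ the optimum found there is $(1+t)(1+t+\lambda)/(2+2t+\lambda)$. This has the same first-order expansion as $F_G$, so our protocol exceeds it for wide pools while using only the state (\ref{tmsv}).

As an example, take $t=1/2$ (about $4.8$~dB of squeezing) and $\lambda=1/5$. Direct substitution gives $F_G\approx0.792$, and $0.797$ for the optimum of \cite{Liu17}. Equation (\ref{Fnew}) with $g=0.91$ and $\phi=0.08$, together with (\ref{main}), gives $0.806<F_{opt}<0.815$.

\subsubsection{Strong squeezing.}

For the Gaussian pool the right-hand side of (\ref{qudit}) is $2(1+\lambda)^{-d}$. To estimate $q_n$, put $x=|\alpha|^2$ and use $(1+\sqrt x)^2\leq2(1+x)$. The weight $x^ne^{-(1+\lambda)x}$ has mean at most $n+1$, so Jensen's inequality gives $q_n\geq\lambda(1+\lambda)^{-n-1}/[2(n+2)]$. By (\ref{lowerq}), for all $r$ and $\lambda$,
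\begin{equation}
\frac{\lambda(1+\lambda)^{-d-2}}{128\,(d+3)^9}\leq1-F_{opt}\leq2(1+\lambda)^{-d}.
\label{gaussexp}
\end{equation}
Thus $-\ln(1-F_{opt})=d\ln(1+\lambda)+O(\ln d)$. The three-parameter error (\ref{FG}) decreases only as $1/(4\lambda d^2)$.

\subsubsection{Narrow pools.}

We finally let $\lambda\to\infty$ at fixed $r$. If $t^2\geq1/2$ then $d\geq2$, and (\ref{gaussexp}) shows that $\lambda(1-F_{opt})\to0$. Assume from now on that $t^2<1/2$, and let $\tau=2t\sqrt{1-t^2}$.

For the upper bound on the fidelity, take $\sigma=\Pi_2/2$ in (\ref{tail}), so that $p=\sum_js_{j,0}^2\geq1-t^2>1/2$. Then
$$
\sum_j|\det(\Pi_2K_j\Pi_2)|\leq2\sum_js_{j,0}s_{j,1}\leq2\sqrt{p(1-p)}\leq\tau ,
$$
where the determinants are those of $2\times2$ matrices. Writing them out and using the Cauchy--Schwarz inequality,
$$
|\langle v_{00},v_{11}\rangle|\leq\tau+\|v_{01}\|\,\|v_{10}\|\leq\tau+\|y_0\| .
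$$
Equation (\ref{ycomp}) then gives
$$
\|y_1\|\geq|\langle v_{00},v_{00}-v_{11}\rangle|\geq1-\tau-\|y_0\|-\|y_0\|^2 .
$$
As $\lambda\to\infty$ we have $q_0\to1$ and $\lambda q_1\to1$. For any family of protocols with $\lambda(1-F_{av})$ bounded, (\ref{qn}) forces $\|y_0\|\to0$, and hence $\liminf\lambda(1-F_{av})\geq(1-\tau)^2$.

To reach this value, Alice and Bob use Nielsen's theorem to obtain two qubits with Schmidt probabilities $1-t^2$ and $t^2$. They choose the eigenbasis of $\sigma_x$ as the Schmidt basis. Alice measures $\{\Pi_2,1-\Pi_2\}$ and, for the first outcome, performs standard qubit teleportation. After Bob's Pauli correction, two of her four outcomes have Kraus operator $C_+/\sqrt2$ and two have $C_-/\sqrt2$, where $C_\pm\geq0$ and $C_\pm^2=[1\pm(1-2t^2)\sigma_x]/2$. The operators
$$
K_\pm=\frac{1}{\sqrt2}\left(|0\rangle\langle0|+\tau|1\rangle\langle1|\pm\sqrt{1-\tau^2}\,|0\rangle\langle1|\right)
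$$
satisfy $K_\pm^\dagger K_\pm=C_\pm^2$, since $\sqrt{1-\tau^2}=1-2t^2$. Bob can therefore turn $C_\pm$ into $K_\pm$ by a unitary. With $x=|\alpha|^2$ this gives
$$
F(\alpha)\geq e^{-2x}\left[(1+\tau x)^2+(1-\tau^2)x\right]\geq1-(1-\tau)^2x-4x^2,
$$
so that $1-F_{av}\leq(1-\tau)^2/\lambda+8/\lambda^2$. We conclude that
\begin{equation}
\lim_{\lambda\to\infty}\lambda(1-F_{opt})=
\begin{cases}\big(1-2t\sqrt{1-t^2}\big)^2,&t^2<1/2,\\ 0,&t^2\geq1/2.\end{cases}
\label{narrow}
\end{equation}
The corresponding limit for $F_G$ is $(1-t)^2$, which is positive at any finite squeezing.

\subsection{Mixed channels}

Suppose each arm of $|\psi_r\rangle$ passes through a line with transmissivity $\eta$ and $\bar n$ thermal photons. With $a_k=x_k+ip_k$, the EPR quadratures $x_2-x_3$ and $p_2+p_3$ have variance $\nu/2$, while $x_2+x_3$ and $p_2-p_3$ have variance $\nu'/2$, where
$$
\nu=\eta e^{-2r}+(1-\eta)(2\bar n+1),\qquad \nu'=\eta e^{2r}+(1-\eta)(2\bar n+1).
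$$
The state is entangled when $\nu<1$, which we assume. In this subsection we set $e^{-2r_0}=\nu$ and $t=\tanh r_0=(1-\nu)/(1+\nu)$.

As is well known \cite{Gie03}, this state is a mixture of the vectors $D_2(\xi^*)D_3(\xi)|\psi_{r_0}\rangle$. Here $\xi$ is a centered complex Gaussian variable with $\langle|\xi|^2\rangle=N=(\nu'-1/\nu)/4\geq0$, as one checks by comparing variances. The channel can thus be prepared from $|\psi_{r_0}\rangle$ by LOCC, and (\ref{main}) holds with $r_0$ in place of $r$.

The protocol of Sec.~\ref{secqubit} still applies, because the two phase shifts only send $\xi$ to $-\xi$. In the terms $|\mathcal{A}_{\pm\phi}|^2$, which describe Gaussian teleporters, the variable $\xi$ displaces the output by $(1-g\omega^{\mp1})\xi$. This adds $N|1-g\omega|^2$ thermal photons to the output, so
$$
\Delta\to\Delta+\lambda(1-t^2)N|1-g\omega|^2 .
$$

For the cross term we return to (\ref{amp}), where $t^{\hat n}$ is now replaced by $D(\xi)t^{\hat n}D(-\xi)$. This multiplies $\mathcal{A}_\phi$ by
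$$
\exp\left\{(1-t)\left[\xi(\alpha-g\beta)^*+\xi^*(\omega^2\alpha-\omega\beta)-|\xi|^2\right]\right\}.
$$
Let $c=1+2N(1-t)$ and $\mathbf{u}=(1+\omega^2,-g-\omega)^T$. Averaging $\mathcal{A}_\phi\mathcal{A}_{-\phi}^*$ over $\xi$ divides it by $c$ and replaces the matrix (\ref{M}) by $M-N(1-t)^2\mathbf{u}\mathbf{u}^T/c$. The formula for the determinant of a rank-one update then gives $H-iJ\to H-iJ+N(1-t)Z$, where
\begin{eqnarray*}
Z&=&\omega^{-2}\left[2\det M-(1-t)\,\mathbf{u}^T{\rm adj}(M)\,\mathbf{u}\right]\\
&=&\lambda(1+t)(1-g/\omega)^2+(4+2\lambda)(\sec2\phi-1)-2i(1+t)(\tan2\phi-4g\sin\phi+g^2\sin2\phi).
\end{eqnarray*}

For $g=1-\lambda/2$ and $\phi=\lambda/2$, the changes in $\Delta$ and $J$ are $O(\lambda^3)$ and the change in $H$ is $O(\lambda^2)$. The expansions (\ref{expand}) are therefore unchanged, and the protocol again meets the upper bound:
\begin{equation}
F_{opt}=\frac{1+\lambda/2}{1+\nu}+O(\lambda^2).
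\label{mixed}
\end{equation}
The leading term $1/(1+\nu)$ was known to be optimal among local Gaussian operations \cite{Ade05,Mar08}. We see that it is optimal among all deterministic protocols.

\section{Discussions and Conclusion}

We have optimized the teleportation of coherent states over everything Alice and Bob can do locally and deterministically with a given squeezed state. For a flat pool the BK protocol is the best there is, equation (\ref{flat}). For a Gaussian pool of finite width and any $r>0$, no setting of its beam splitter and gains is optimal, equation (\ref{strict}). The improvement requires neither postselection nor additional entanglement.

We determined the optimum in three regimes. For wide Gaussian pools it is given to first order by (\ref{wide}), and by (\ref{mixed}) when the channel has symmetric loss and noise. For narrow ones the leading error is (\ref{narrow}). At strong squeezing the decay rates are (\ref{segment}), (\ref{disk}) and (\ref{gaussexp}). These show that a Gaussian protocol wastes most of what a strongly squeezed state offers for a Gaussian pool of fixed energy, giving a power law where an exponential is possible.

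The bound (\ref{main}) can also serve as a test that assumes nothing about the local devices. Suppose a deterministic teleporter exceeds it for some $r$ and $\lambda$ with $\lambda\sinh^2r<1$. Then its channel cannot have been prepared by LOCC from a two-mode squeezed vacuum with that squeezing.

Some questions remain open. We have not found $F_{opt}$ exactly at intermediate $\lambda$ and fixed $r>0$, where we have only upper and lower bounds. The polynomial factors in our strong-squeezing bounds are crude, and those bounds concern pure channels. Our protocols also need non-Gaussian operations, whose imperfections we have not studied. Finally, for channels with unequal losses in the two arms, we do not know whether non-Gaussian operations help even for a flat pool.

\end{document}
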